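\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{\bf Girth, line graphs and the complexity of choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-choosable if it can be properly coloured from any lists of size $k$, and it is $H$-free if it has no induced subgraph isomorphic to $H$. Golovach, Heggernes, van 't Hof and Paulusma proved that $k$-choosability of $H$-free graphs can be decided in polynomial time when $H$ is a linear forest. This paper proves that for every $k\ge 3$ and every other graph $H$, the problem is NP-hard. The classification follows from two results. First, for all $k,g\ge 3$ and $\epsilon>0$, deciding $k$-choosability is $\Pi_2^p$-complete for bipartite graphs of girth at least $g$, bounded maximum degree and maximum average degree less than $2(k-1)+\epsilon$. The constant $2(k-1)$ is best possible. Second, for every $k\ge 3$, deciding whether a $k$-regular graph is $k$-edge-choosable is NP-hard. The second result was known under the assumption of the List Colouring Conjecture.
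\end{abstract}

\section{Introduction}

Assume $G$ is a graph and $f$ maps $V(G)$ to the positive integers. An \emph{$f$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of $f(v)$ colours. An \emph{$L$-colouring} is a proper colouring in which every vertex takes a colour from its list. The graph $G$ is \emph{$f$-choosable} if it has an $L$-colouring for every $f$-assignment $L$, and \emph{$k$-choosable} if this holds for the constant function $k$. It is \emph{$k$-edge-choosable} if its line graph is $k$-choosable. These notions go back to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}.

For a fixed integer $k$, the problem $k$-\textsc{Choosability} asks whether a given graph is $k$-choosable. It is solvable in polynomial time for $k\le 2$ \cite{ERT}. For $k\ge 3$ it is $\Pi_2^p$-complete, even for bipartite graphs \cite{ERT,GT}. One would like to know which restrictions on the input make it easy. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and a \emph{linear forest} is a disjoint union of paths. Golovach, Heggernes, van 't Hof and Paulusma proved the following.

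\begin{theorem}\label{thm-forest}\cite{GHHP}
If $H$ is a linear forest, then for every $k$, $k$-\textsc{Choosability} is solvable in polynomial time for $H$-free graphs.
\end{theorem}

In the other direction, the hardness for bipartite graphs covers every $H$ that contains an odd cycle. For $k\in\{3,4\}$, Gutner's results on planar graphs \cite{Gut} cover every non-planar $H$. The classification was left open for the other graphs $H$, the smallest of which are the cycle $C_4$ and the claw $K_{1,3}$; see the survey of Golovach, Johnson, Paulusma and Song \cite[Section 2.2]{GJPS}. This paper settles all the remaining cases.

\begin{theorem}\label{thm-main}
Assume $k\ge 3$ and $H$ is not a linear forest. Then $k$-\textsc{Choosability} is NP-hard for $H$-free graphs. If $H$ contains a cycle, then it is $\Pi_2^p$-complete for $H$-free graphs.
\end{theorem}

So unless P $=$ NP, for each $k\ge 3$ the problem is solvable in polynomial time for $H$-free graphs if and only if $H$ is a linear forest.

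For ordinary colouring, the corresponding hardness has long been known. Deciding $k$-colourability is NP-complete for graphs of large girth, by Emden-Weinert, Hougardy and Kreuter \cite{EHK}, and for line graphs, by Holyer \cite{Hol} and by Leven and Galil \cite{LG}. These results do not transfer directly to choosability, because a $k$-colourable graph need not be $k$-choosable. We prove list versions of both. The \emph{girth} of $G$ is the length of a shortest cycle, and $\mad(G)$ is the largest average degree of a subgraph of $G$.

\begin{theorem}\label{thm-girth}
For any integers $k,g\ge 3$ there is an integer $\Delta$ such that for every $\epsilon>0$, $k$-\textsc{Choosability} is $\Pi_2^p$-complete for bipartite graphs $G$ with girth at least $g$, maximum degree at most $\Delta$ and $\mad(G)<2(k-1)+\epsilon$.
\end{theorem}

The bound on $\mad(G)$ is best possible, since Alon and Tarsi \cite{AT} proved that every bipartite graph with $\mad(G)\le 2(k-1)$ is $k$-choosable. Bipartite graphs of large girth that are just above this threshold and are not $k$-choosable were constructed by Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ}. Theorem \ref{thm-girth} shows that the full complexity of the problem already appears there.

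\begin{theorem}\label{thm-edge}
For every $k\ge 3$, it is NP-hard to decide whether a simple $k$-regular graph is $k$-edge-choosable.
\end{theorem}

The List Colouring Conjecture asserts that every $k$-edge-colourable graph is $k$-edge-choosable. As observed in \cite{GHHP,GJPS}, the conjecture would transfer the hardness results of \cite{Hol,LG} to choosability. Theorem \ref{thm-edge} does not assume the conjecture.

Theorem \ref{thm-main} follows from these two theorems. If $H$ contains a cycle, then every graph of girth greater than $|V(H)|$ is $H$-free, and Theorem \ref{thm-girth} applies. Otherwise $H$ is a forest with a vertex of degree at least $3$, so it contains an induced claw. Then every line graph is $H$-free, and Theorem \ref{thm-edge} applies.

\section{Proof of Theorem \ref{thm-girth}}

The problem is in $\Pi_2^p$, since one only needs to consider lists drawn from $k|V(G)|$ colours. Hardness is proved in two steps. We first encode a quantified formula by a graph $J$ of large girth with list sizes $2$ and $3$. This step follows the outline of the reduction in \cite{ERT}, but the gadgets used there depend on short cycles, so different ones are needed. We then raise all list sizes to $k$ without creating short cycles.

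Fix $k,g,\epsilon$ and an even integer $m>\max\{g,2/\epsilon\}$. Write $[k]=\{1,2,\ldots,k\}$.

\begin{definition}
A \emph{thread} from $u$ to $v$ is a path $up_1\ldots p_sv$ with $s\ge 2$ whose internal vertices have degree $2$ and lists of size $2$. It is \emph{even} if $s$ is even. It \emph{forbids} a pair of colours $(a,b)$ if colouring $u$ with $a$ and $v$ with $b$ does not extend to $p_1,\ldots,p_s$.
\end{definition}

\begin{lemma}\label{lem-thread}
Let $P$ be a thread.
\begin{itemize}
\item[1.] For each colour at one end of $P$, at most one colour at the other end gives a forbidden pair.
\item[2.] $P$ forbids at most two pairs. If $P$ is even and forbids two pairs, then they have the form $(a,a)$ and $(b,b)$.
\item[3.] For any colours $a,b$, the lists of the internal vertices can be chosen so that $P$ forbids $(a,b)$. If $P$ is even and $a\ne b$, they can be chosen so that $P$ forbids $(a,a)$ and $(b,b)$.
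\end{itemize}
\end{lemma}

\begin{proof}
Colour $u$ with $a$ and move along $P$. Once some $p_i$ can take both of its colours, so can all later internal vertices. Hence $(a,b)$ is forbidden if and only if there is a sequence $a=c_0,c_1,\ldots,c_s=b$ with $L(p_i)=\{c_{i-1},c_i\}$ for all $i$. Such a sequence is determined by $c_0$, and also by $c_s$. This gives (1). As $c_0\in L(p_1)$, there are at most two sequences. If there are two, then by induction on $i$ all the lists are equal and both sequences alternate. This gives (2). For (3), take new distinct colours $c_1,\ldots,c_{s-1}$ in the first case, and give every $p_i$ the list $\{a,b\}$ in the second.
\end{proof}

Assume $u$ and $v$ have lists of size $3$. Then
\begin{equation}\label{eq-count}
\text{$t$ even threads from $u$ to $v$ forbid at most $t+1$ pairs of $L(u)\times L(v)$.}
\end{equation}
Indeed, suppose $i$ of the threads forbid two pairs each. These pairs have the form $(a,a)$, so at most $\min\{2i,3\}\le i+1$ of them lie in $L(u)\times L(v)$.

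Let $B(t,j)$ be the following graph. It has two \emph{hubs} $u,v$, joined by $t$ \emph{plain} threads with $m$ internal vertices each. It also has $j$ \emph{taps}. Each tap is joined to $u$ by a thread with $m$ internal vertices, and to $v$ by a thread with $m+1$ internal vertices. Let $f=3$ on hubs and taps, and $f=2$ elsewhere. The graph $B(t,j)$ is bipartite. If the list of a tap is cut down to two colours, then the path from $u$ to $v$ through this tap becomes an even thread.

We call $B(5,0)$ a \emph{selector}, $B(4,2)$ a \emph{splitter} and $B(4,1)$ a \emph{valve}. The hub $u$ of a splitter or valve is its \emph{input}. A colouring \emph{avoids $a$ at $w$} if the colour of $w$ is not $a$.

\begin{lemma}\label{lem-gadget}
The following hold for every $f$-assignment $L$.
\begin{itemize}
\item[1.] A selector has a hub $w$ such that for every colour $a$, some $L$-colouring avoids $a$ at $w$.
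\item[2.] For every colour $a$, a splitter or valve has an $L$-colouring that avoids $a$ at its input.
\item[3.] For all colours $a_1,a_2$, a splitter has an $L$-colouring that avoids $a_1$ at its first tap and $a_2$ at its second tap.
\item[4.] A valve has a colour $a^*$ such that for every $a\ne a^*$ and every $b$, some $L$-colouring avoids $a$ at its input and $b$ at its tap.
\end{itemize}
\end{lemma}

\begin{proof}
Each part uses (\ref{eq-count}). In a selector, at least three of the nine pairs in $L(u)\times L(v)$ extend to colourings. So one of the hubs can take two different colours, which gives (1).

For (2), at least six pairs avoid $a$ at $u$, and the plain threads forbid at most five of them. After $u$ and $v$ are coloured, each tap loses at most two of its three colours.

For (3), cut the list of the $i$th tap down to two colours different from $a_i$. The resulting six even threads forbid at most seven pairs.

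For (4), let $A\subseteq L(u)\times L(v)$ be the set of pairs not forbidden by the plain threads. Assume no $L$-colouring avoids $a$ at $u$ and $b$ at the tap. Cut the list of the tap down to two colours different from $b$. At least three pairs are forbidden by none of the five threads, and all of them have first coordinate $a$. So $\{a\}\times L(v)\subseteq A$. Every other pair of $A$ is forbidden by the fifth thread, so $|A|\le 5$. A set of size at most $5$ contains $\{a\}\times L(v)$ for at most one $a$. Let $a^*$ be this colour if it exists, and any colour otherwise.
\end{proof}

\begin{lemma}\label{lem-force}
Give all hubs and taps the list $\{1,2,3\}$.
\begin{itemize}
\item[1.] For either hub $w$ of a selector, the other lists can be chosen so that $w$ has colour $1$ in every colouring.
\item[2.] The other lists of a splitter or valve can be chosen so that every colouring that avoids $3$ at the input gives colour $1$ to all taps.
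\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem-thread}(3). For (1), assume $w=u$ by symmetry. Let one thread forbid $(2,2)$ and $(3,3)$, and let the other four forbid $(2,1)$, $(2,3)$, $(3,1)$ and $(3,2)$.

For (2), let one plain thread forbid $(1,1)$ and $(2,2)$, and let the other three forbid $(1,2)$, $(2,1)$ and $(2,3)$. If $u$ avoids $3$, then $u$ has colour $1$ and $v$ has colour $3$. For each tap, let the thread from $u$ forbid $(1,2)$ and let the thread from $v$ forbid $(3,3)$.
\end{proof}

Let $\Phi=\forall x_1\ldots \forall x_p\,\exists y_1\ldots\exists y_q\,\psi$, where $\psi$ is a conjunction of clauses with three literals each. Deciding whether $\Phi$ is true is $\Pi_2^p$-complete \cite{Sto}. We construct a graph $J$ and a function $f:V(J)\to\{2,3\}$ from the following parts.
\begin{itemize}
\item For each universal variable $x$, take a selector. One hub is the \emph{source} of the literal $x$, and the other is the source of $\bar x$.
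\item For each existential variable $y$, take one vertex with $f=2$. It is the source of both $y$ and $\bar y$.
\item For each clause, take one vertex with $f=3$.
\item For each literal with $s\ge 1$ occurrences, take splitters $S_1,\ldots,S_s$ and valves $D_1,\ldots,D_s$. Add threads, called \emph{wires}, from the source of the literal to the input of $S_1$, from the first tap of $S_i$ to the input of $D_i$, from the second tap of $S_i$ to the input of $S_{i+1}$ (for $i<s$), and from the tap of $D_i$ to the vertex of the clause containing the $i$th occurrence.
\end{itemize}
Each wire has $m$ or $m+1$ internal vertices, chosen so that $J$ is bipartite. The edges of $J$ are partitioned into threads with at least $m$ internal vertices. So $J$ has girth at least $g$. Its maximum degree is at most $7$.

\begin{lemma}\label{lem-J}
The graph $J$ is $f$-choosable if and only if $\Phi$ is true.
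\end{lemma}

\begin{proof}
Assume $\Phi$ is false. Fix values of the universal variables for which $\psi$ cannot be satisfied. Choose the lists of selectors, splitters and valves as in Lemma \ref{lem-force}, so that in each selector the source of the false literal must have colour $1$. Give each clause vertex the list $\{1,2,3\}$. Give the vertex of an existential variable $y$ the list $\{1,2\}$, and read colour $1$ as ``$y$ is false'' and colour $2$ as ``$y$ is true''. For each such $y$, let the first wire of the literal $\bar y$ forbid $(2,3)$. Let every other wire that ends at an input forbid $(1,3)$. Let the three wires ending at a clause vertex forbid $(1,1)$, $(1,2)$ and $(1,3)$, respectively.

A colouring from these lists assigns values to the existential variables. For each false literal, the input of $S_1$ avoids $3$. By Lemma \ref{lem-force}(2) and induction, all taps belonging to this literal have colour $1$. Some clause has three false literals, so no colour is available for its vertex. Hence $J$ is not $f$-choosable.

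Now assume $\Phi$ is true and $L$ is an $f$-assignment. In each selector choose a hub as in Lemma \ref{lem-gadget}(1), and declare its literal true. Choose values of the existential variables that satisfy $\psi$. We colour $J$, apart from the internal vertices of the wires, so that the ends of no wire receive a forbidden pair. By Lemma \ref{lem-thread}(1), a wire with one coloured end excludes at most one colour at its other end.
\begin{itemize}
\item[1.] For each true literal, colour $S_s,S_{s-1},\ldots,S_1$ in this order, using Lemma \ref{lem-gadget}(3). At the second tap of $S_i$, avoid the colour excluded by the wire to $S_{i+1}$. At the first tap, avoid the colour $c$, if there is one, for which the wire to $D_i$ forbids $(c,a^*)$. Here $a^*$ is given by Lemma \ref{lem-gadget}(4) for $D_i$.
\item[2.] Colour the selectors and the vertices of the existential variables. In each of them, at most one colour is excluded, and only at the source of the true literal.
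\item[3.] For each false literal, colour $S_1,\ldots,S_s,D_1,\ldots,D_s$ in this order, using Lemma \ref{lem-gadget}(2).
\item[4.] Colour the clause vertices. Each clause has at most two false literals, so at most two colours are excluded at its vertex.
\item[5.] Colour the valves of the true literals. At most one colour is excluded at the tap, and at most one at the input. By the first step, the latter is not $a^*$. So Lemma \ref{lem-gadget}(4) applies.
\end{itemize}
The colouring extends to the wires, and hence $J$ is $f$-choosable.
\end{proof}

To raise the list size of a vertex $v$ to $k$, we give it $k-f(v)$ new neighbours whose colours can be forced. These neighbours cannot come from a set of bounded size, as that would create short cycles. The next lemma produces many vertices whose colours can be forced by a bounded set $R$ of \emph{roots}. Let $\rho=(4k)^g$ and $r=2\rho$.

\begin{lemma}\label{lem-F}
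One can construct in polynomial time a bipartite graph $F$ of girth at least $g$ and maximum degree at most $4k$, whose vertex set is a disjoint union $R\cup W\cup V(J)$ with the following properties:
\begin{itemize}
\item[1.] $R$ is an independent set of size $r$, and $V(J)$ induces $J$.
\item[2.] $R\cup W$ has an ordering, starting with $R$, in which each vertex of $W$ has exactly $k-1$ earlier neighbours.
\item[3.] Each $v\in V(J)$ has exactly $k-f(v)$ neighbours in $R\cup W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=|V(J)|$. Start with $J$ and add $\rho$ isolated roots to each side of its bipartition. In round $i=1,2,\ldots,kn$, add one vertex of $W$ to each side. Join each of these two vertices to $k-1$ vertices of $R\cup W$ on the opposite side that were present before the round. Finally, join each $v\in V(J)$ to $k-f(v)$ vertices of $R\cup W$ on the opposite side. Edges are added one at a time. Whenever a vertex $w$ needs a neighbour, we choose a candidate of degree less than $4k$ at distance at least $g$ from $w$. This keeps the girth at least $g$. As $7+k-2\le 4k$, it also keeps all degrees at most $4k$.

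It remains to see that such a candidate exists. In round $i$ there are $\rho+i-1$ candidates, and at most $2(k-1)i$ edges have been added. So fewer than $i/2$ candidates have degree $4k$. In the final stage there are $\rho+kn$ candidates, and fewer than $2k^2n$ edges have been added. So fewer than $kn/2$ candidates have degree $4k$. In both cases at least $\rho$ candidates remain, while fewer than $\rho$ vertices are at distance less than $g$ from $w$.
\end{proof}

We shall attach copies of $F$ along the edges of a hypergraph of large girth, as in Descartes' construction (see \cite{KN}). A \emph{cycle of length $s\ge 2$} in a hypergraph is a cycle of length $2s$ in its vertex--edge incidence graph. The following lemma is a hypergraph version of a random edge labelling used by Gu and Zhu \cite{GZ}, combined with the deletion method of Erd\H{o}s \cite{Erd}.

\begin{lemma}\label{lem-hyper}
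There is a hypergraph $\mathcal H$ with disjoint vertex classes $X_1,\ldots,X_r$, edges in $X_1\times\cdots\times X_r$ and no cycle of length less than $g$, together with a labelling $\ell:E(\mathcal H)\to[k]^r$, such that the following holds. For every map $c:V(\mathcal H)\to[k]$, some edge $e=(x_1,\ldots,x_r)$ has $\ell(e)=(c(x_1),\ldots,c(x_r))$.
\end{lemma}

\begin{proof}
Let $|X_i|=n$, where $n$ is large. Choose $M=16rk^{r+1}n$ edges, and a label for each of them, independently and uniformly at random. For a fixed map $c$, each edge has the required label with probability $k^{-r}$. By the Chernoff bound, the probability that at most $8rkn$ edges do so is at most $\exp(-2rkn)$. There are $k^{rn}\le \exp(rkn)$ maps $c$. So with probability tending to $1$, every map has more than $n$ such edges.

A cycle of length $s$ is described by $s$ of the chosen edges, together with the classes in which consecutive edges meet. Each edge meets its two neighbours on the cycle in different classes, so the $s$ meetings are independent events of probability $1/n$. Hence the expected number of cycles of length less than $g$ is at most $\sum_{s=2}^{g-1}(Mr/n)^s$, which does not depend on $n$. With probability tending to $1$ there are fewer than $n$ of them. Delete one edge from each.
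\end{proof}

Fix one such $\mathcal H$. It depends only on $k$ and $g$. Number the roots of $F$ from $1$ to $r$. For each edge $e=(x_1,\ldots,x_r)$ of $\mathcal H$, take a copy $F_e$ of $F$ and identify its $i$th root with $x_i$, for every $i$. Let $G$ be the resulting graph. It is constructed in polynomial time, and its maximum degree is at most $\Delta=4k|E(\mathcal H)|$. It is bipartite, with $X_i$ on the side of the $i$th root.

\begin{claim}
The girth of $G$ is at least $g$, and $\mad(G)<2(k-1)+\epsilon$.
\end{claim}

\begin{proof}
A cycle inside one copy of $F$ has length at least $g$. Any other cycle splits into $s\ge 2$ maximal paths, each inside one copy. Consecutive paths lie in different copies, and they meet at $s$ distinct vertices of $\mathcal H$. This gives a closed walk of length $2s$ with no repeated edge in the incidence graph of $\mathcal H$. So $\mathcal H$ has a cycle of length at most $s$, and $s\ge g$.

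Let each edge of $G$ distribute weight $1$ among its ends. An edge as in Lemma \ref{lem-F}(2) gives its weight to its later end. An edge as in Lemma \ref{lem-F}(3) gives its weight to its end in $J$. On a thread $p_0p_1\ldots p_{s+1}$, the edge $p_ip_{i+1}$ gives $i/s$ to $p_i$ and the rest to $p_{i+1}$. So the thread gives $1+1/s$ to each internal vertex and nothing to its ends. Every vertex receives at most $k-1+1/m$ in total. Hence $\mad(G)\le 2(k-1)+2/m$.
\end{proof}

\begin{claim}
The graph $G$ is $k$-choosable if and only if $J$ is $f$-choosable.
\end{claim}

\begin{proof}
Assume $J$ is $f$-choosable and all lists in $G$ have size $k$. Colour the independent set $V(\mathcal H)$ arbitrarily, and colour each copy of $W$ greedily. Every vertex $v$ in a copy of $J$ still has at least $f(v)$ available colours, so the colouring can be completed.

Conversely, assume $J$ has no $L$-colouring for some $f$-assignment $L$. All other colours used below are new. Give each vertex of $X_i$ the list $\{i\}\times[k]$. In the copy $F_e$, let the \emph{intended colour} of the $i$th root be $(i,\ell(e)_i)$, and give each vertex of $W$ an intended colour of its own. The list of $w\in W$ consists of its intended colour and those of its $k-1$ earlier neighbours. The list of $v\in V(J)$ consists of $L(v)$ and the intended colours of its neighbours in $R\cup W$. All lists have size $k$.

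Suppose $G$ has a colouring from these lists. By Lemma \ref{lem-hyper}, in some copy $F_e$ all roots have their intended colours. By induction, so do all vertices of $W$ in this copy. Then this copy of $J$ is $L$-coloured, a contradiction.
\end{proof}

Together with Lemma \ref{lem-J}, these two claims complete the proof of Theorem \ref{thm-girth}.

\section{Proof of Theorem \ref{thm-edge}}

We reduce from 3-SAT. An unsatisfiable formula will give a graph with no $k$-edge-colouring. A satisfiable formula will give a graph for which a signed count of $k$-edge-colourings is non-zero, and such a graph is $k$-edge-choosable.

\begin{definition}
A \emph{multipole} is a loopless multigraph that may have dangling edges, called \emph{legs}, and in which every vertex is incident with exactly $k$ edges, legs included. A \emph{colouring} of it is a proper edge colouring with colours from $[k]$. The \emph{boundary} of a colouring is its restriction to the legs.
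\end{definition}

When a colouring is given, the name of an edge also stands for its colour, and the name of a set of edges stands for its set of colours. Let $\delta(a,b)$ be $1$ if $a=b$ and $0$ otherwise. Let $\sgn(a_1,\ldots,a_k)$ be the sign of $(a_1,\ldots,a_k)$ if this is a permutation of $[k]$, and $0$ otherwise.

Fix an ordering of the edges at each vertex of a multipole $M$. The \emph{sign} of a colouring is the product, over all vertices, of the sign of the permutation seen at that vertex. Let $T_M(x)$ be the sum of the signs of all colourings with boundary $x$. If $M$ has no legs, then $T_M$ is a number. Changing the orderings multiplies the whole function $T_M$ by $\pm1$. We use the following consequence of the Alon--Tarsi theorem \cite{AT}.

\begin{theorem}\label{thm-EG}\cite{Alon,EG}
If $G$ is a $k$-regular graph with $T_G\ne 0$, then $G$ is $k$-edge-choosable.
\end{theorem}

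A \emph{chain} of a colouring is a component of the edges of two given colours. It is a cycle or a path between two legs. To \emph{switch} a chain is to exchange the two colours on it. The following facts will be used, where $n$ is the number of vertices.
\begin{itemize}
\item[(F1)] In any colouring, the number of legs of each colour is congruent to $n$ modulo $2$.
\item[(F2)] Applying a permutation $\pi$ to the colours multiplies the sign by $\sgn(\pi)^n$.
\item[(F3)] Switching a chain with $t$ vertices multiplies the sign by $(-1)^t$. So the sign is unchanged if the chain is a cycle, or if it joins two legs of the same colour. In particular, permuting the colours of parallel edges does not change the sign.
\item[(F4)] If multipoles are glued by joining legs, then $T$ of the result is obtained by multiplying their functions $T$ and summing over the colours of the joined edges.
\end{itemize}
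The \emph{double} of $M$ is obtained from two copies of $M$ by joining corresponding legs. By (F4), its value of $T$ is $\sum_xT_M(x)^2$. This is non-zero as soon as $T_M(x)\ne 0$ for one boundary $x$.

The main gadget is given by the next lemma. For $k=3$ it is Holyer's inverting component \cite{Hol}, and components with a similar role for larger $k$ were used by Leven and Galil \cite{LG}. Since we also have to control signs, we give a complete construction.

\begin{lemma}\label{lem-inv}
There is a multipole $I$ with legs $a,b,c,d$ and $E=(e_2,\ldots,e_{k-1})$ which has the following properties:
\begin{itemize}
\item[1.] In every colouring, either $c=d$ and the colours of $a,b,E$ are all distinct, or $a=b$ and the colours of $c,d,E$ are all distinct.
\item[2.] There are non-zero integers $\alpha,\beta$ such that
\begin{equation}\label{eq-inv}
T_I=\alpha\,\delta(c,d)\sgn(a,b,E)+\beta\,\delta(a,b)\sgn(c,d,E).
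\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $2\le j\le k-1$, let $P_j$ have vertices $h_0,\ldots,h_5,z$ and the following edges.
\[
\begin{array}{c|cccccccc}
\text{ends}&h_0h_1&h_1h_2&h_2h_3&h_3h_4&h_4h_5&h_5h_0&zh_0&zh_3\\ \hline
\text{multiplicity}&j-1&1&k-j&1&k-2&1&k-j&j-1
\end{array}
\]
Add a set $A_j$ of $j-1$ legs at $h_2$, a leg $b_j$ at $h_5$, a leg $c_j$ at $h_4$, a set $D_j$ of $k-j$ legs at $h_1$, and a leg $e_j$ at $z$. Then $P_j$ is a multipole with $k+2$ legs.

In a colouring of $P_j$, each colour gives a perfect matching of the vertices at which it does not appear on a leg. In the following cases this matching is forced, up to parallel edges.
\begin{equation}\label{eq-table}
\begin{array}{c|l}
\text{vertices with a leg of the colour}&\text{other edges of the colour}\\ \hline
h_1&h_2h_3,\ h_4h_5,\ zh_0\\
h_2&h_0h_1,\ h_4h_5,\ zh_3\\
h_5&h_1h_2,\ h_3h_4,\ zh_0\\
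z,h_1,h_4&h_2h_3,\ h_5h_0
\end{array}
\end{equation}

\begin{claim}\label{cl-piece}
In every colouring of $P_j$, one colour appears on three legs and every other colour appears on one leg. Moreover, exactly one of $b_j\in A_j$ and $c_j\in D_j$ holds.
\end{claim}

\begin{proof}
The first statement follows from (F1). Let $\tau$ be the colour that appears on three legs, and let $U$ be the set of the three vertices of these legs. We need to show that $U$ contains $\{h_2,h_5\}$ or $\{h_1,h_4\}$, as it cannot contain both. Otherwise, $U$ consists of $z$ and one vertex from each of these two pairs.

If $U=\{z,h_1,h_5\}$ or $U=\{z,h_2,h_4\}$, then $h_0$ or $h_3$, respectively, has no edge of colour $\tau$. If $U=\{z,h_1,h_2\}$, then the single edge $h_3h_4$ has colour $\tau$, but by (\ref{eq-table}) it has colour $b_j\ne\tau$. If $U=\{z,h_4,h_5\}$, then $\tau$ appears on an edge $h_0h_1$. By (\ref{eq-table}), so do the $j-1$ colours of $A_j$, but there are only $j-1$ such edges.
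\end{proof}

Take $P_2,\ldots,P_{k-1}$. For $2\le j\le k-2$, join $c_j$ to $b_{j+1}$, and attach the $k$ legs of $D_j$ and $A_{j+1}$ to a new vertex $y_j$. This is $I$. Let $a$ be the only leg in $A_2$, let $d$ be the only leg in $D_{k-1}$, and let $b=b_2$ and $c=c_{k-1}$. The number of vertices of $I$ is $8k-17$, which is odd. The exchanges $h_0\leftrightarrow h_3$, $h_1\leftrightarrow h_2$, $h_4\leftrightarrow h_5$ map $P_j$ to $P_{k+1-j}$. They give an automorphism of $I$ that exchanges $a$ with $d$, exchanges $b$ with $c$, and reverses $E$.

In a colouring of $I$, the colour sets $D_j$ and $A_{j+1}$ are complementary. So by Claim \ref{cl-piece},
\[
c_j\in D_j\iff b_{j+1}\notin A_{j+1}\iff c_{j+1}\in D_{j+1}.
\]
Also $a\ne b$ if and only if $c_2\in D_2$. Hence exactly one of $a=b$ and $c=d$ holds. By (F1), the other $k$ legs have distinct colours. This proves the first property.

For the second, fix distinct colours on $a,b,E$. Let $\sigma=e_{k-1}$ and $\tau\ne\sigma$. In a colouring with $c=d\in\{\sigma,\tau\}$, switch the chain of colours $\sigma,\tau$ that starts at $c$. At most one of $a,b$ has a colour in $\{\sigma,\tau\}$, so $a\ne b$ after the switch. By the first property, $c=d$ after the switch, and so the chain ends at $d$. By (F3), switching is a sign-preserving bijection between the colourings with $c=d=\sigma$ and those with $c=d=\tau$. Thus $T_I$ does not depend on the common colour of $c$ and $d$. By (F2), there is an integer $\alpha$ such that $T_I=\alpha\sgn(a,b,E)$ whenever $c=d$. The automorphism now gives (\ref{eq-inv}) with $\beta=\pm\alpha$.

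It remains to show that $\alpha\ne0$. Fix distinct colours on $a,b,E$, and let $c=d=e_{k-1}$. In every colouring with this boundary, $c_j\in D_j$ for all $j$. By Claim \ref{cl-piece}, the colour sets $A_j$, $\{b_j\}$, $\{e_j\}$ and $D_j\setminus\{c_j\}$ partition $[k]$. Hence for $j\le k-2$,
\begin{equation}\label{eq-sets}
A_{j+1}\cup\{b_{j+1}\}=A_j\cup\{b_j,e_j\}.
\end{equation}
Call the colouring \emph{normal} if $c_j=e_j$ for all $j$.

\begin{claim}\label{cl-normal}
Every colouring with this boundary has the same sign as some normal colouring with this boundary.
\end{claim}

\begin{proof}
Let $j$ be the largest index with $c_j\ne e_j$. Then $j\le k-2$. Put $\tau=c_j=b_{j+1}$ and $\sigma=e_j$. By (\ref{eq-sets}), $\sigma\in A_{j+1}$. The colour that appears on three legs of $P_{j+1}$ is $e_{j+1}$, which is not in $A_{j+1}\cup\{b_{j+1}\}$. So $P_{j+1}$ has only two legs with colours in $\{\sigma,\tau\}$, namely $b_{j+1}$ and one leg of $A_{j+1}$. These two legs are joined by a chain inside $P_{j+1}$.

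Now consider $P_j$ alone, and switch the chain of colours $\sigma,\tau$ that starts at $c_j$. At most one of the legs in $A_j\cup\{b_j\}$ has a colour in $\{\sigma,\tau\}$, so $b_j\notin A_j$ after the switch. By Claim \ref{cl-piece}, the new colour $\sigma$ of $c_j$ appears on $D_j$ after the switch. It did not appear there before, so the chain ends in $D_j$.

In the original colouring of $I$, these two chains meet at $y_j$ and form a cycle through the edge $c_j$. This cycle contains no $c_i$ with $i>j$. Switching it preserves the boundary and the sign, and makes $c_j=e_j$. Repeating this step gives a normal colouring.
\end{proof}

In a normal colouring, (\ref{eq-sets}) gives $D_j=\{e_j,\ldots,e_{k-1}\}$ for all $j$, and $A_{j+1}=[k]\setminus D_j$ and $b_{j+1}=e_j$ for $j\le k-2$. In $P_j$, the four rows of (\ref{eq-table}) then apply to $k-j-1$, $j-1$, $1$ and $1$ known colours, respectively. So a normal colouring is unique up to permuting colours of parallel edges. It exists, because the four rows taken with these frequencies give exactly the edge multiplicities of $P_j$. By Claim \ref{cl-normal} and (F3), all colourings with the given boundary have the same sign. Hence $\alpha\ne0$. This completes the proof of Lemma \ref{lem-inv}.
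\end{proof}

Take two copies $I,I'$, and join $c$ to $c'$, $d$ to $d'$, and $e_j$ to $e'_j$ for $3\le j\le k-1$. We call the resulting multipole $K$ a \emph{link}. Write $e=e_2$ and $e'=e'_2$. The six legs of $K$ form its \emph{input} $(a,b)$, its \emph{output} $(a',b')$ and its \emph{side pair} $(e,e')$. If $a=b$ in a colouring of $K$, then $c\neq d$, and Lemma \ref{lem-inv}(1) gives $a'=b'$. In this case both $e$ and $e'$ have the one colour missing from the $k-1$ joined edges. So in every colouring of $K$,
\begin{equation}\label{eq-prop}
a=b\quad\Longrightarrow\quad a'=b'\ \text{ and }\ e=e'.
\end{equation}

Let a \emph{dumbbell} $Z$ consist of two vertices joined by $k-3$ parallel edges, with legs $a,b,e$ at one vertex and legs $a',b',e'$ at the other. We compute $T_K$ from (\ref{eq-inv}) and (F4). The mixed terms vanish, because $\delta(c,d)\sgn(c,d,E)=0$. With the natural orderings in $Z$, we get
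\begin{equation}\label{eq-link}
T_K=k\alpha^2\,T_Z+(k-1)!\,\beta^2\,\delta(a,b)\,\delta(a',b')\,\delta(e,e').
\end{equation}

Let $\psi$ be a conjunction of clauses with three literals each. We construct a multipole $N$ as follows. Joining two pairs means joining their legs in order.
\begin{itemize}
\item For each variable $x$, take a copy of $I$. Its pair $(a,b)$ belongs to the literal $x$, and its pair $(c,d)$ belongs to $\bar x$.
\item For each literal with $s$ occurrences, take links $K_1,\ldots,K_s$ and $B_1,\ldots,B_s$, where $B_i$ represents the $i$th occurrence. Join the pair of the literal to the input of $K_1$. Join the output of $K_i$ to the input of $K_{i+1}$ (for $i<s$), and join the side pair of $K_i$ to the input of $B_i$. The \emph{end pair} of the literal is the output of $K_s$, or the pair of the literal itself if $s=0$.
\item For each clause, take a new vertex $w$ with $k-2$ legs. Let $(t_1,t'_1)$, $(t_2,t'_2)$, $(t_3,t'_3)$ be the side pairs of the links that represent the three occurrences in the clause. Attach $t_1$ and $t'_3$ to $w$, join $t'_1$ to $t_2$, and join $t'_2$ to $t_3$.
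\end{itemize}
All unused legs remain legs of $N$. They include the end pairs and the outputs of the links $B_i$.

\begin{claim}\label{cl-sound}
If $N$ has a colouring, then $\psi$ is satisfiable.
\end{claim}

\begin{proof}
Declare a literal false if the two edges of its pair have the same colour. By Lemma \ref{lem-inv}(1), this is a truth assignment. By (\ref{eq-prop}), the side pair of every link of a false literal has equal colours. If a clause had three false literals, then the edges $t_1$ and $t'_3$ at its vertex would have the same colour.
\end{proof}

\begin{claim}\label{cl-complete}
If $\psi$ is satisfiable, then $T_N(x)\ne0$ for some boundary $x$.
\end{claim}

\begin{proof}
Fix a satisfying assignment, and select one occurrence of a true literal in each clause. The links $K_i$ of true literals and the links $B_i$ of selected occurrences are \emph{open}. All other links are \emph{closed}. We simplify $N$ as follows.
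\begin{itemize}
\item Replace the copy of $I$ of each variable by one vertex, incident with $E$ and with the pair of the true literal. Join the two edges of the pair of the false literal to each other.
\item Replace each open link by a dumbbell.
\item Delete each closed link, and join the two edges in each of its three pairs to each other.
\end{itemize}
Discard the circles and edges that now meet no vertex, and call the result $N^*$. The discarded legs are the end pairs of false literals and the outputs of closed links $B_i$.

Consider a variable with vertex $v$ in $N^*$. Let $p_i,p'_i$ be the vertices of the dumbbell that replaces the link $K_i$ of its true literal, with the input at $p_i$. If the $i$th occurrence is selected, let $q_i,q'_i$ be the vertices of the dumbbell that replaces $B_i$, with the input at $q_i$, and let $w_i$ be the clause vertex. Each clause vertex arises exactly once in this way. Apart from legs and multiplicities, every edge at these vertices lies on the path $vp_1p'_1\ldots p_sp'_s$ or on one of the triangles $p_ip'_iq_i$ and $q_iq'_iw_i$. Hence $N^*$ is loopless, and its underlying simple graph has no even cycle.

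We next find a colouring of $N^*$. Use colours $4,\ldots,k$ on the $k-3$ parallel edges of each dumbbell, and colours $1,2$ on the pair of each true literal. Then treat the dumbbells in order, moving away from the variable vertices. Assume the input of a dumbbell has colours $\sigma,\tau$, where $\{\sigma,\tau,\mu\}=\{1,2,3\}$. If the two edges of its side pair were joined to each other, give the resulting edge colour $\mu$, and give the output colours $\sigma,\tau$. Otherwise let $e=\mu$ and $e'=\sigma$, and give the output colours $\tau,\mu$. Every input and every clause vertex receives two distinct colours from $\{1,2,3\}$ in this way. The remaining legs take the colours missing at their vertices.

Let $x^*$ be the boundary of this colouring. In a simple graph with no even cycle, two matchings that cover the same vertices are equal. So $x^*$ determines the colouring up to permuting colours of parallel edges. By (F3), $T_{N^*}(x^*)\ne0$. Extend $x^*$ to a boundary $x$ of $N$ by giving colour $1$ to all discarded legs.

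Compute $T_N(x)$ by (F4), and expand the product using (\ref{eq-inv}) for each variable and (\ref{eq-link}) for each link. The first term of (\ref{eq-link}) vanishes unless $a\ne b$ and $a'\ne b'$. The second vanishes unless $a=b$ and $a'=b'$. So in a non-zero product, the term used for $B_i$ is determined by the colours that $x$ gives to its output. Likewise, the end pair of a literal determines the terms used for $K_s,K_{s-1},\ldots,K_1$ in turn, and then the term used for its variable.

In $x$, the end pairs of true literals and the outputs of open links $B_i$ have distinct colours, since each of these pairs lies at one vertex of $N^*$. The other end pairs and the outputs of closed links $B_i$ have equal colours. Therefore only one choice of terms contributes, and it is the choice that defines $N^*$. Each discarded circle contributes a factor $k$. Thus $T_N(x)$ equals $T_{N^*}(x^*)$ times a non-zero integer.
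\end{proof}

Let $G_0$ be the double of $N$. It is a $k$-regular multigraph. By Claim \ref{cl-complete}, $T_{G_0}\ne0$ if $\psi$ is satisfiable. It remains to remove parallel edges.

The $k$-dimensional cube $Q_k$ has $T_{Q_k}\ne0$. This is clear for $k=1$. In general, $Q_k$ is the double of the multipole obtained from $Q_{k-1}$ by adding a leg at each vertex. When all legs have colour $k$, the value of $T$ for this multipole is $\pm T_{Q_{k-1}}$, computed with $k-1$ colours. So the assertion follows by induction.

Cut one edge of $Q_k$ into two legs $a,b$, and call the resulting multipole $Q$. By (F1), $a=b$ in every colouring of $Q$. By (F2), $T_Q=\gamma\,\delta(a,b)$ for some integer $\gamma$, and $k\gamma=T_{Q_k}\ne0$. Let $G$ be obtained from $G_0$ by replacing each edge $uv$ with a copy of $Q$, whose legs are attached to $u$ and $v$. Then $G$ is a simple $k$-regular graph, it is constructed in polynomial time, and by (F4),
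\[
T_G=\pm\gamma^{|E(G_0)|}\,T_{G_0}.
\]
If $\psi$ is satisfiable, then $T_G\ne0$, and $G$ is $k$-edge-choosable by Theorem \ref{thm-EG}. If $G$ is $k$-edge-choosable, then it has a colouring. This gives a colouring of $G_0$ and hence of $N$, so $\psi$ is satisfiable by Claim \ref{cl-sound}. This completes the proof of Theorem \ref{thm-edge}.

\medskip

If the List Colouring Conjecture holds, then the problem in Theorem \ref{thm-edge} belongs to NP, so it is not expected to be $\Pi_2^p$-complete. On the other hand, the degree bound in Theorem \ref{thm-girth} gives $\Pi_2^p$-completeness for $H$-free graphs whenever $H$ has a vertex whose degree is large enough in terms of $k$. We do not know where the boundary lies.

\begin{question}
Assume $k\ge3$. For which forests $H$ is $k$-\textsc{Choosability} $\Pi_2^p$-complete for $H$-free graphs?
\end{question}

For ordinary colouring, the degree bound in \cite{EHK} does not depend on the girth.

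\begin{question}
Can the integer $\Delta$ in Theorem \ref{thm-girth} be chosen to depend only on $k$?
\end{question}

\end{document}
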